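# The Globevnik–Stout conjecture and a short proof of Dinh's extension theorem

Claude

*Autonomous unpublished manuscript*

**Résumé.** Selon un théorème de Dinh, une fonction $\mathcal C^1$ sur le bord d'une variété complexe est CR dès qu'elle se prolonge holomorphiquement le long d'une famille de plans de codimension réelle un, dont les tranches recouvrent le bord et ne sont pas presque analytiques. Nous en donnons une preuve courte, fondée sur une formule de variation et un noyau de Cauchy local. Le prolongement global en résulte sous une condition nécessaire et suffisante, automatique lorsque le bord est compact. Un exemple montre que cette condition manque dans l'énoncé original.

**Abstract.** By a theorem of Dinh, a $\mathcal C^1$ function on the boundary of a complex variety is CR if it extends holomorphically along a family of planes of real codimension one, whose slices cover the boundary and are not almost analytic. We give a short proof, based on a variation formula and a local Cauchy kernel. Global extension follows under a necessary and sufficient condition, which is automatic when the boundary is compact. An example shows that this condition is missing from the original statement.

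## 1. Introduction

Let $D$ be a complex variety of dimension $p\ge2$ in $\mathbb C^n$ with $\mathcal C^2$ boundary $bD$. A function $f\in\mathcal C^1(bD)$ is *CR* when
$$\overline Lf=0\quad\text{for every vector $L$ of type $(1,0)$ tangent to $bD$.}\tag{1}$$
Boundary values of holomorphic functions are CR. For a bounded domain with connected boundary the converse is Bochner's theorem. For varieties it rests on Harvey and Lawson's solution of the boundary problem [14]. Our subject is how to recognise (1) from plane sections.

For a domain, it suffices that $f$ extend along almost every complex line (see Stout [19] and Agranovsky–Semenov [2]). Globevnik and Stout [13] weakened this to a Morera condition. For convex $D$, they conjectured that the lines tangent to an inner convex hypersurface are enough. Dinh [9, Théorème 1] obtained such a result for varieties and for general families of real codimension one, provided the boundary slices are not almost real analytic. He later adapted the method to projective space [10]. Agranovsky [1] treated real analytic data, and Baracco, Tumanov and Zampieri [3] treated extremal discs in place of lines. These results do not contain Dinh's theorem, and we know of no other proof of it.

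Dinh differentiates the integrals $\int f\varphi$ with respect to the plane. He approximates $bD$ by a ruled manifold, eliminates the holomorphic derivatives with matrices of polynomials, and checks that every real hyperplane is generic for this elimination. He then works in rings of meromorphic boundary values on the polynomial hull of a slice. This requires Stolzenberg's theorem [18] and the structure theory of orthogonal measures [7]. We replace all of this by two elementary lemmas.

Here is the idea for $n=p=2$ and lines $w=\zeta+\eta z$. Let $R_\varphi$ be the integral of $f\varphi$ over the boundary slice, with $\varphi$ a holomorphic form. If all the differentials $dR_\varphi$ vanish on one real hyperplane, they are multiples of one real linear form. Such a multiple is zero as soon as its complex-linear part is zero. The identity $\partial_\eta R_\varphi=\partial_\zeta R_{z\varphi}$ then gives an affine function $m$ with $dR_{m\varphi}=0$ for every $\varphi$. The antilinear part of this equation says that $m\overline Lf$ and $\bar z\,m\overline Lf$ extend holomorphically. Where $m\overline Lf\neq0$, the function $\bar z$ therefore extends, and the slice is analytic by reflection.

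The differentiation, the quotient and the reflection are Dinh's ideas. The identity is a form of Darboux's lemma, as used by Henkin [15]. What is new is that a single multiplier $m$ works in every dimension, and that the argument can be localised at one boundary point. The localisation uses the classical device of a Cauchy kernel whose numerator cancels the unwanted sheets (compare Wermer [20]).

Section 2 proves that $f$ is CR, under exactly Dinh's hypotheses. For a bounded domain with connected boundary, as in the conjecture, Bochner's theorem then finishes the proof. In general, [9] passes from (1) to the extension by quoting [8]. We write this step out in Section 3, because **the extension statement, as worded in the arXiv version of [9], is false for certain noncompact boundaries** (Example 1). Theorem 1 gives the exact condition under which it holds.

## 2. The holomorphic extension problem

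Put $q=n-p+1$. A *plane* is an affine complex $q$-plane $\mathbb C^q_\nu\subset\mathbb C^n$. The planes form a complex manifold of dimension $N=(p-1)(n-p+2)$.

Let $Y\subset\mathbb{CP}^n$ be compact and $\Omega=\mathbb C^n\setminus Y$. Let $D$ be a bounded variety of pure dimension $p\geq2$ with $\mathcal C^2$ boundary in $\Omega$. Thus $bD$ is a closed $\mathcal C^2$ submanifold of $\Omega$, the set $D$ is analytic in $\Omega\setminus bD$, and $\overline D:=D\cup bD$ is a $\mathcal C^1$ manifold with boundary near $bD$. The variety $D$ may be singular and reducible.

For a plane in $\Omega$, put $\gamma_\nu=bD\cap\mathbb C^q_\nu$ and $S_\nu=D\cap\mathbb C^q_\nu$. Suppose that the plane is *transversal* to $bD$. Then $\gamma_\nu$ is a finite union of closed $\mathcal C^2$ curves, near which $S_\nu$ is a smooth collar. Every component of $S_\nu$ has positive dimension and so reaches this collar. Hence $S_\nu$ is a complex curve bounded by $\gamma_\nu$.

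We say that $f$ *extends along* a transversal plane $\nu$ if $f|_{\gamma_\nu}$ is the continuous boundary value of a bounded function, holomorphic on $S_\nu$ outside a finite set. Stokes' formula then gives
$$\int_{\gamma_\nu}f\varphi=0\quad\text{for every 1-form $\varphi$ holomorphic on $S_\nu\cup\gamma_\nu$.}\tag{2}$$
A curve is *almost real analytic* if it is real analytic outside a compact set of length zero.

**Definition 1.** The set $Y$ is *$q$-linearly convex* if $\Omega$ is the union of a continuous family of planes. By this we mean a connected open set $W$ of planes with one of two properties: the planes of $W$ through each $x\in\Omega$ form a connected set, or one of them can be chosen continuously in $x$.

The words "continuous family" are not defined in [9]. Example 2 shows that connectedness of $W$ alone would not be enough.

**Theorem 1.** *Let $f\in\mathcal C^1(bD)$, and let $V$ be a family of transversal planes in $\Omega$ along which $f$ extends. Denote by $V_1$ the set of $\nu\in V$ with the following properties.*

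1. *The tangent cone of $V$ at $\nu$ spans a real space of dimension at least $2N-1$.*
2. *None of the components of $\gamma_\nu$ is almost real analytic.*

*Assume that $\bigcup_{\nu\in V_1}\gamma_\nu$ is dense in $bD$.*

(a) *The function $f$ is CR.*

(b) *Suppose that $Y$ is $q$-linearly convex. Then $f$ has a continuous extension to $\overline D\setminus\operatorname{Sing}D$, holomorphic on $D\setminus\operatorname{Sing}D$ and locally bounded on $\overline D$, if and only if*

$(*)$ *the planes of $W$ along which $f$ extends do not all lie in one proper analytic subset of $W$.*

**Remark.** Condition $(*)$ is automatic in the following cases.

- Some plane of $W$ misses $\overline D$. The nearby planes then have empty slices. This covers $Y=\emptyset$, with $W$ the set of all planes.
- $V\cap W$ contains a real hypersurface, or its tangent cone at one point contains a whole real hyperplane. Indeed, the lowest Taylor term of a holomorphic function vanishing on $V$ vanishes on that cone.
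- $n=p=2$ and $V_1$ meets $W$ (see the end of Section 3).

**Proposition 1.** *Let $\nu\in V$ satisfy condition 1. Then each component of $\gamma_\nu$ either is almost real analytic or consists of points where (1) holds.*

Choose coordinates $(z,w)\in\mathbb C^q\times\mathbb C^{p-1}$ with $\mathbb C^q_\nu=\{w=0\}$, and write $\gamma=\gamma_\nu$, $S=S_\nu$. The nearby planes are the graphs $w=v(z)$ of small affine maps $v:\mathbb C^q\to\mathbb C^{p-1}$.

Along $\gamma$, the map $dw$ is an isomorphism from the complex tangent space of $bD$ onto $\mathbb C^{p-1}$. Otherwise its real rank on $bD$ would be at most $2p-3$, contrary to transversality. So the tangent vectors of type $(1,0)$ have a continuous basis $L_1,\dots,L_{p-1}$ along $\gamma$ with $L_jw_k=\delta_{jk}$.

Let $\mathcal O$ be the algebra of functions that are defined on $\overline D\cap\{|w|<\varepsilon\}$ for some $\varepsilon>0$ and are locally restrictions of holomorphic functions.

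**Lemma 1.** *For almost every linear form $u=u(z)$ there is a nonzero polynomial $m$ in $u$, of degree at most one, such that*
$$\int_\gamma \overline h\,m\,(\overline L_jf)\,\psi\,du=0$$
*for all $j$, all affine functions $h(z)$ and all $\psi\in\mathcal O$.*

*Proof.* For $\varphi=\psi\,du$, put $R_\varphi(v)=\int_{\gamma_v}f\varphi$. The curves $\gamma_v$ form a $\mathcal C^2$ family, so $R_\varphi$ is $\mathcal C^1$ near $0$. By Stokes' formula, its derivative at $0$ in the direction $v$ is $\int_\gamma\iota_Xd(f\varphi)$, where $X$ is the velocity of the family.

The field $X$ is tangent to $bD$ and satisfies $dw(X)=v(z)$. This determines it up to a vector tangent to $\gamma$, which does not affect the integral. We may therefore take $X=\sum(v_jL_j+\overline{v_j}\,\overline L_j)$. Since $\varphi$ is holomorphic, we get
$$dR_\varphi(v)=\underbrace{\sum_j\int_\gamma v_j\,\iota_{L_j}d(f\varphi)}_{A(v,\varphi)}+\sum_j\int_\gamma\overline{v_j}\,(\overline L_jf)\,\varphi .\tag{3}$$
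The first sum is complex-linear in $v$ and the second is antilinear. As $du\wedge\varphi=0$, we have $d(fu\varphi)=u\,d(f\varphi)$. Hence, for a constant vector $e\in\mathbb C^{p-1}$,
$$A(ue,\varphi)=A(e,u\varphi).\tag{4}$$

By (2), $R_\varphi$ vanishes on $V$ near $0$. By condition 1, all the $dR_\varphi$ vanish on one real hyperplane $\{\operatorname{Re}\ell=0\}$, where $\ell\ne0$ is complex-linear. Thus $dR_\varphi=c(\varphi)(\ell+\overline\ell)$ with $c$ linear in $\varphi$, and $A(v,\varphi)=c(\varphi)\ell(v)$.

The maps $e$ and $ue$ span the space of all affine maps. So we can fix $e$ such that
$$m:=\ell(e)\,u-\ell(ue)$$
is nonzero for almost every $u$. By (4),
$$c(m\varphi)=\ell(e)c(u\varphi)-\ell(ue)c(\varphi)=A(e,u\varphi)-A(ue,\varphi)=0 .$$
Hence $dR_{m\varphi}=0$. Its antilinear part, given by (3), yields the lemma. $\square$

The next lemma uses the following kernel. Write $z=(u,y)$ and $\Pi=\Delta\times\mathbb C^{q-1}\times\Delta'$, where $\Delta$ is a disc and $\Delta'$ is a polydisc centred at $0$. Let $Z'$ be an analytic subset of $\Pi$, and let $x\in\Pi\setminus Z'$. Since $\Pi$ is Stein, there is a holomorphic function $G$ on $\Pi$ with $G|_{Z'}=0$ and $G(x)=1$. For $\zeta\in\Delta$, put
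$$K_\zeta=\frac{G(\zeta,y,w)}{u-\zeta}.\tag{5}$$
This function is defined for all $w\in\Delta'$ and all $u\neq\zeta$, including $u\notin\Delta$. On $\Pi$ it differs from $G/(u-\zeta)$ by a divided difference, which is holomorphic in all the variables and in $\zeta$. In particular, $K_\zeta$ has no pole on $Z'$.

**Lemma 2.** *Let $a\in\gamma$. Suppose that $u|_\gamma$ is an immersion at $a$ and takes the value $u(a)$ nowhere else. Let $g\in\mathcal C^0(\gamma)$ satisfy $\int_\gamma g\psi\,du=0$ for all $\psi\in\mathcal O$. Then, near $a$, the function $g$ extends continuously to a holomorphic function on $S$.*

*Proof.* The map $(u,w)$ embeds a neighbourhood of $a$ in $\overline D$ into $\mathbb C^p$, and its fibre through $a$ meets $bD$ only at $a$. So, for a small $\Delta\times\Delta'$ centred at $(u(a),0)$, the set $\overline D\cap\Pi$ is the disjoint union of two relatively closed pieces: this embedded sheet $D_a$, and an analytic subset $Z'$ of $\Pi$. Form $K_\zeta$ with this $Z'$ and $x=a$.

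Near $u(a)$, the arc $u(\gamma)$ has two sides, namely $\Delta^+=u(S\cap D_a)$ and an opposite side $\Delta^-$. If $\zeta\in\Delta^-$, then $u\ne\zeta$ on $D_a$ for small $w$. Hence $K_\zeta\in\mathcal O$ and $\int_\gamma gK_\zeta\,du=0$.

Let $I\subset\gamma$ be a short compact arc around $a$. The integral $\int_\gamma gK_\zeta\,du$ differs from
$$C(\zeta)=\int_I\frac{gG\,du}{u-\zeta}$$
by a function holomorphic in a full neighbourhood of $u(a)$. So $C|_{\Delta^-}$ continues holomorphically across the arc.

By the Sokhotski–Plemelj formula, the difference of the values of $C$ at points symmetric about the arc tends locally uniformly to $2\pi i\,gG$. Therefore $C|_{\Delta^+}$ is also continuous up to the arc, and $gG$ is the boundary value of a holomorphic function on $\Delta^+$. It remains to divide by $G$, which does not vanish near $a$. $\square$

*Proof of Proposition 1.* Fix $j$ and $a\in\gamma$. The forms $u$ excluded by Lemma 2 lie in a real one-parameter family of complex hyperplanes, together with one more hyperplane. So some $u$ suits both lemmas. They show that
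$$g:=m\,\overline L_jf\quad\text{and}\quad\overline z_1g,\ \dots,\ \overline z_qg$$
extend holomorphically to $S$ near $a$. Note that $m$ has at most one zero on $\gamma$ near $a$.

Parametrise a neighbourhood of $a$ in $S\cup\gamma$ by a conformal map $\Phi$ of the upper half-disc, with the diameter going to $\gamma$. By Kellogg's theorem, applied in the $u$-plane, $\Phi$ is $\mathcal C^1$ with nonzero derivative on the diameter. By the Riesz uniqueness theorem, the zero set of $g$ near $a$ is either the whole arc or of length zero. The same alternative holds for $\overline L_jf$. By connectedness, on each component of $\gamma$, either $\overline L_jf\equiv0$ or its zero set has length zero.

Suppose that the second case occurs, and let $t$ be a real point with $g(\Phi(t))\ne0$. Near $t$, the function $\overline{z_k\circ\Phi}$ is the boundary value of the holomorphic function $\Psi_k$ obtained by dividing the extension of $\overline z_kg$ by that of $g$. Then $\overline{\Psi_k(\bar s)}$ continues $z_k\circ\Phi(s)$ holomorphically across the diameter. Thus $\gamma$ is real analytic at $\Phi(t)$. The compact set of non-analytic points of this component therefore has length zero. $\square$

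*Proof of Theorem 1(a).* By Proposition 1 and condition 2, equation (1) holds on $\gamma_\nu$ for every $\nu\in V_1$. By density and continuity it holds on $bD$. $\square$

In the two examples below, $n=p=3$ and the lines are written $w=\zeta+\eta z$ with $\zeta,\eta\in\mathbb C^2$. We fix a Jordan domain $\Sigma\supset\{|z|\le1\}$ whose boundary is smooth and nowhere real analytic. Given a family $W$, we let $Y$ be the complement of the union of its projective lines, and we put $D=\Omega\cap\{z\in\Sigma\}$. Every line of $W$ is then transversal and satisfies condition 2.

**Example 1** (condition $(*)$ cannot be dropped). Let $W=\{|\zeta|+|\eta|<1\}$, so that
$$\Omega=\{|w|<\max(1,|z|)\},\qquad bD=\{z\in b\Sigma,\ |w|<|z|\}.$$
The lines of $W$ through a point form a convex set, so $Y$ is $1$-linearly convex. Take
$$f=\frac{w_1w_2}{z},\qquad V=W\cap\{\zeta_1\zeta_2=0\}.$$
On each line of $V$, the function $f$ is a polynomial. At the points with $\zeta=0$, the tangent cone of $V$ spans $\mathbb C^4$, and the corresponding lines cover $bD$. Every hypothesis of [9, Théorème 1] thus holds. However, on the line $w=(\frac12,\frac12)$ we have $f=1/(4z)$, so $f$ does not extend to $D$.

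**Example 2** (connectedness of $W$ is not enough). Let $V=W$ be a thin neighbourhood of the arc of lines $w=(e^{2\pi it},tz)$, $0\le t\le1$. On $bD$, the quotient $w_2/z$ is close to $t$. Let $f$ be the branch of $\log w_1$ that is close to $2\pi i\,w_2/z$. This function extends along every line of $W$. But the lines $t=0$ and $t=1$ meet at $(0,1,0)\in D$, where the two extensions take the values $0$ and $2\pi i$.

## 3. The boundary problem

We now deduce (b) from (a). We use three standard results of Harvey–Lawson theory, none of which involves conditions 1 and 2. Recall that a real submanifold of dimension $2k-1$ is *maximally complex* if its tangent spaces contain complex subspaces of dimension $k-1$. A closed oriented curve satisfies the *moment condition* if every holomorphic polynomial 1-form has integral zero over it.

**(I) The boundary problem with parameters** ([14], [11], [6]; for the product form see [17, §2.1]). Let $U\subset\mathbb C^{p-1}$ be a polydisc. Let $\Gamma$ be a closed, bounded, oriented, maximally complex $\mathcal C^1$ submanifold of $\mathbb C^{q+1}\times U$, of dimension $2p-1$, whose projection to $U$ is submersive almost everywhere. If almost all its slices satisfy the moment condition, then $[\Gamma]=dT$ for a holomorphic $p$-chain $T$ with bounded support and locally finite mass.

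For any $\Gamma$ there is at most one such $T$. Indeed, a nonzero difference would be carried by an analytic set [12] with compact fibres of positive dimension over $U$.

**(II) Boundary regularity** ([14, §4], [5, §19]). Let $Z$ be an analytic subset of $\Omega\setminus bD$, of pure dimension $p$, whose closure contains $bD$. There is a closed set $E\subset bD$ with $\mathcal H^{2p-1}(E)=0$ such that, near each point of $bD\setminus E$, the closure $\overline Z$ is either a manifold with boundary $bD$ or a complex manifold.

**(III) The jump theorem** ([4], [16]). Let a $\mathcal C^2$ hypersurface $M$ divide an open set of $\mathbb C^p$ into two sides, and orient it as the boundary of the side $+$. Let $f\in\mathcal C^1(M)$ and $F\in L^1_{\rm loc}$ satisfy $\int F\,d\chi=\int_Mf\chi$ for all test forms $\chi$ of type $(p,p-1)$. Then $F$ is holomorphic on each side, has continuous boundary values $F^\pm$, and $F^+-F^-=f$.

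*Proof of Theorem 1(b).* If the extension exists, then $f$ extends along every transversal plane, since such a plane meets $\operatorname{Sing}D$ in a finite set. These planes are dense in $W$ by Sard's theorem, so $(*)$ holds.

Conversely, assume $(*)$. By (a), the graph $\Gamma\subset\Omega\times\mathbb C$ of $f$ is maximally complex.

*Step 1: the moments vanish.* For $j\geq0$ and a polynomial 1-form $\varphi$, put $R(\nu)=\int_{\gamma_\nu}f^j\varphi$. The manifold $\widetilde M=\{(x,\nu):\nu\in W,\ x\in\gamma_\nu\}$ is maximally complex, of dimension $2N+1$, and proper over $W$. For a test form $\chi$ of type $(N,N-1)$ on $W$,
$$\int_WR\,d\chi=\pm\int_{\widetilde M}d(f^j\varphi)\wedge\chi=0,$$
because, $f$ being CR, the integrand is pointwise the restriction of a form of type $(N+2,N-1)$. So $R$ agrees, on transversal planes, with a holomorphic function on $W$. By (2) and $(*)$, this function is zero. Integration by parts handles the forms containing $df$. Hence the slices of $\Gamma$ over transversal planes of $W$ satisfy the moment condition.

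*Step 2: the graph bounds.* Fix a closed ball $\mathbb B\supset\overline D$. For $\nu\in W$, the set $\mathbb C^q_\nu\cap\mathbb B$ lies in a thin tube $\{w\in U\}$ whose fibres over $\overline U$ belong to $W$. We may take the linear map $w$ generic, so that it is submersive almost everywhere on $bD$. Then (I) gives a chain over this tube. By the maximum principle on the fibres, the chain lies over $\mathbb B$.

By uniqueness, the germ of this chain along $\mathbb C^q_\nu\times\mathbb C$ does not depend on the tube. The same tube serves for all planes near $\nu$. So the germ over a point $x$ is locally constant as $\nu$ varies among the planes through $x$. Either property in Definition 1 now lets us glue these germs into a chain $T$ in $\Omega\times\mathbb C$, proper over $\Omega$, with $dT=[\Gamma]$.

Let $Z\subset\Omega\setminus bD$ be the union of $D$ and the projection of the support of $T$. By Remmert's theorem, $Z$ is analytic of pure dimension $p$. Let $t$ be the last coordinate. Define $F(x)$ as the sum, with multiplicities, of the values of $t$ at the points of $T$ over $x$. Then $F$ is holomorphic on $\operatorname{Reg}Z$ and locally bounded on $Z$. It is locally integrable up to $bD$, since $T$ has locally finite mass. Applying $dT=[\Gamma]$ to $t\chi$ gives
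$$\int_ZF\,d\chi=\int_{bD}f\chi\quad\text{for all test forms $\chi$ of type $(p,p-1)$ in $\Omega$.}\tag{6}$$

*Step 3: $F$ vanishes outside $D$.* Let $\{w=0\}$ be a plane of $V$, transversal to $Z$ at a point $x\in\operatorname{Reg}Z\setminus D$. We claim that $F(x)=0$.

Choose $u$ so that $(u,w)$ is a chart of $Z$ at $x$ and $\zeta:=u(x)\notin u(\gamma)$. Form the kernel (5), taking for $Z'$ the rest of $Z$ over a small polydisc. Then $K_\zeta\in\mathcal O$, and its only pole on $Z$ lies on the sheet through $x$. Apply (6) to $K_\zeta\,du\wedge\omega$, cut off near this pole, where $\omega$ is any test form of top degree in $w$. Cauchy's formula gives, for small $c$,
$$\int_{bD\cap\{w=c\}}fK_\zeta\,du=2\pi i\,(FG)(x_c),$$
where $x_c$ is the point of that sheet with $(u,w)=(\zeta,c)$. For $c=0$ the left side vanishes by (2). This proves the claim.

Now let $Z_1\not\subset D$ be an irreducible component of $Z$. Its closure contains a point $a\in bD\setminus E$. Otherwise that closure would be analytic in $\Omega$, by Shiffman's removal theorem [5], and a plane of $W$ would cut it in a compact analytic set of positive dimension.

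By (II), $\overline Z$ is a complex manifold near $a$, with $D$ on one side of $bD$ and $Z_1$ on the other. By (III), $F|_{Z_1}$ is continuous up to $bD$ there. A plane of $V$ through a boundary point near $a$ cuts $Z_1$ transversally in a half-disc, on which $F=0$ by the claim. Such boundary points are dense. Hence $F|_{Z_1}$ has zero boundary values near $a$, and so vanishes identically.

*Step 4: boundary values.* Equation (6) now holds with $D$ in place of $Z$. Near any point of $bD$, a linear projection identifies $\overline D$ with one side of a $\mathcal C^2$ hypersurface in $\mathbb C^p$. Extend $F$ by zero to the other side. By (III), $F$ is continuous up to $bD$ and equals $f$ there. Being locally bounded, it is also holomorphic on all of $\operatorname{Reg}D$. $\square$

**Remark.** Condition $(*)$ was used only to obtain $R\equiv0$ in Step 1. For $n=p=2$, this follows from a single point of $V_1\cap W$, which we take as the origin.

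Put $R_\psi=\int f^j\psi(z)\,dz$ for polynomials $\psi$. By (4), $\partial_\eta R_\psi=\partial_\zeta R_{z\psi}$ near $0$. So the $k$-th derivative of $R_\psi$ at $0$ in the direction $v$ is $\lambda_k(v^k\psi)$, where $\lambda_k(\psi)=\partial_\zeta^kR_\psi(0)$. By (2), $\lambda_0=0$. If $\lambda_0,\dots,\lambda_{k-1}$ vanish, then $\lambda_k(v^k\psi)=0$ for all $v$ in the tangent cone of $V$. This cone contains two $\mathbb C$-independent affine functions, whose $k$-th powers are coprime. Hence $\lambda_k=0$, and by induction $R_\psi\equiv0$.
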